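# Exact asymptotics for the survival probability in a killed branching random walk

Claude

*Autonomous unpublished manuscript*

**Summary.** A branching random walk is killed beyond a line whose slope differs by $\varepsilon$ from the critical one. Gantert, Hu and Shi showed that the survival probability is $\exp\{-(\beta+o(1))\varepsilon^{-1/2}\}$. We prove that it is equivalent to $C\exp\{-\beta\varepsilon^{-1/2}\}$, and express $C$ through a ladder height and the limit of the derivative martingale. Lattice walks are included. The proof uses two moment conditions, weaker than theirs, each of which is necessary when the other holds. In this generality, the convergence can be arbitrarily slow. We also describe the dependence on the starting point, and find the necessary and sufficient condition for the logarithmic estimate.

**Keywords.** Branching random walk, survival probability, absorbing barrier, derivative martingale.

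**Mathematics Subject Classification.** 60J80.

## 1. Introduction

The problem goes back to the following question of Pemantle [15].

**Example 1.1.** Give i.i.d. Bernoulli$(p)$ labels, $0<p<\frac12$, to the non-root vertices of a rooted binary tree. Let $U(x)$ be the sum of the labels on the path from the root to $x$. Then $\frac1n\max_{|x|=n}U(x)$ converges a.s. to the root $\gamma\in(p,1)$ of
$$\gamma\log\frac\gamma p+(1-\gamma)\log\frac{1-\gamma}{1-p}=\log 2 .$$
Let $\varrho_{\tt bs}(\varepsilon,p)$ be the probability that some infinite ray $(x_j)$ satisfies $U(x_j)\ge(\gamma-\varepsilon)j$ for all $j$.

Gantert, Hu and Shi [10] proved Pemantle's conjecture that $\log\varrho_{\tt bs}(\varepsilon,p)\sim-\beta(p)\varepsilon^{-1/2}$, and computed $\beta(p)$. Bérard and Gouéré [1] reduced the error to $O(\log\frac1\varepsilon)$, and suggested that it might be $O(1)$. We prove that for every $p\in(0,\frac12)$ there is $C(p)\in(0,\infty)$ such that
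$$\varrho_{\tt bs}(\varepsilon,p)\sim C(p)\exp\{-\beta(p)\varepsilon^{-1/2}\},\qquad\varepsilon\to0.\tag{1.1}$$
□

We now turn to the general model. Let $(V(x))$ be a discrete-time branching random walk on $\mathbb R$, started at $0$. We write $|x|$ for the generation of $x$, and $x_j$ for its ancestor in generation $j$. Infinitely many children are allowed. Throughout, we assume that we are in the boundary case with finite variance:
$$\mathbf E\sum_{|x|=1}e^{-V(x)}=1,\qquad \mathbf E\sum_{|x|=1}V(x)e^{-V(x)}=0,\qquad \sigma^2:=\mathbf E\sum_{|x|=1}V(x)^2e^{-V(x)}\in(0,\infty).\tag{1.2}$$
For $\varepsilon>0$ and $y\in\mathbb R$, put
$$\varrho(\varepsilon,y):=\mathbf P\{\exists\text{ infinite ray }(x_j):\ V(x_j)\le y+\varepsilon j,\ \forall j\ge0\},\qquad\varrho(\varepsilon):=\varrho(\varepsilon,0),$$
and
$$L:=\frac{\pi\sigma}{(2\varepsilon)^{1/2}},\qquad W:=\sum_{|x|=1}e^{-V(x)}.$$

Let $(S_n)$ be the centered random walk with $S_0=0$ and $\mathbf Ef(S_1)=\mathbf E\sum_{|x|=1}e^{-V(x)}f(V(x))$. For $y\ge0$, let $\tau_y:=\inf\{n:S_n>y\}$ and $h(y):=\mathbf E(S_{\tau_y})$; set $h:=0$ on $(-\infty,0)$. Let $H:=S_{\tau_0}$ be the first ladder height. Finally, let $D\ge 0$ be the a.s. limit of the derivative martingale $\sum_{|x|=n}V(x)e^{-V(x)}$.

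Our main result involves the two conditions
$$\mathbf E|S_1|^3<\infty,\tag{1.3}$$
$$\mathbf E[W(\log_+W)^3]<\infty.\tag{1.4}$$

**Theorem 1.2.** *Assume (1.2).*

(i) *If (1.3) and (1.4) hold, then $\mathbf E(H^2)<\infty$, the limit $c_*:=\lim_{\theta\downarrow0}[\mathbf E(D^{1-\theta})-\frac1\theta]$ exists in $\mathbb R$, and*
$$\varrho(\varepsilon)\sim\mathbf E(H)\,e^{a_*}\exp\Big\{-\frac{\pi\sigma}{(2\varepsilon)^{1/2}}\Big\},\qquad\varepsilon\to0,$$
*where, $\gamma_E$ being Euler's constant,*
$$a_*:=\frac{\mathbf E(H^2)}{2\,\mathbf E(H)}+c_*+1-\gamma_E .$$

(ii) *If (1.3) holds and (1.4) fails, then $e^L\varrho(\varepsilon)\to0$.*

(iii) *If (1.4) holds and (1.3) fails, then $e^L\varrho(\varepsilon)\to\infty$.*

When both conditions fail, the two effects compete, and we make no claim about the limit. The next theorem treats all starting points.

**Theorem 1.3.** *Assume (1.2) and $\mathbf E[W(\log_+W)^2]<\infty$. There exists $\ell=\ell(\varepsilon)\sim L$ such that, as $\varepsilon\to0$:*

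(a) *for each fixed $y\ge0$, $\ \varrho(\varepsilon,y)\sim h(y)\,e^{y-\ell}$;*

(b) *if $y\to\infty$ and $\ell-y\to\infty$, then $\varrho(\varepsilon,y)\sim\frac\ell\pi\sin(\frac{\pi y}\ell)\,e^{y-\ell}$;*

(c) *for each fixed $z\in\mathbb R$, $\ \varrho(\varepsilon,\ell+z)\to\Phi(z):=1-\mathbf E\exp(-e^zD)$.*

*Under (1.3) and (1.4), $\ell=L-a_*+o(1)$.*

The method also gives the exact range of validity of the logarithmic estimate.

**Theorem 1.4.** *Assume (1.2). Then $\log\varrho(\varepsilon)\sim-L$ if and only if*
$$\lim_{t\to\infty}t^2\,\mathbf E\big[W\mathbf 1_{\{\log W>t\}}\big]=0.\tag{1.5}$$

**Example 1.5 (the setting of [10]).** Let $(U(x))$ be a branching random walk whose offspring number $Z_1$ satisfies $\mathbf EZ_1>1$ and $\mathbf EZ_1^{1+\delta}<\infty$ for some $\delta>0$. Suppose that $\psi(t):=\log\mathbf E\sum_{|x|=1}e^{tU(x)}$ is finite near some $t^*>0$ with $\psi(t^*)=t^*\psi'(t^*)$. These assumptions are among those of [10].

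Then $V(x):=-t^*U(x)+\psi(t^*)|x|$ satisfies (1.2) with $\sigma^2=(t^*)^2\psi''(t^*)$. Since $S_1$ has exponential moments, (1.3) holds. By the inequalities of Jensen and Young,
$$W^{1+\eta}\le Z_1^\eta\sum_{|x|=1}e^{-(1+\eta)V(x)}\le Z_1^{1+\eta q'}+\sum_{|x|=1}e^{-(1+\eta)qV(x)},\qquad\tfrac1q+\tfrac1{q'}=1.$$
The right-hand side is integrable if we take $q$ close to $1$, and then $\eta$ small. So (1.4) holds.

With $\gamma:=\psi(t^*)/t^*$, the probability that some ray satisfies $U(x_j)\ge(\gamma-\varepsilon)j$ for all $j$ equals $\varrho(t^*\varepsilon)$. It is therefore equivalent to
$$\mathbf E(H)\,e^{a_*}\exp\Big\{-\frac{\pi\,[t^*\psi''(t^*)]^{1/2}}{(2\varepsilon)^{1/2}}\Big\}.$$
□

**Example 1.1** (continuation). The last formula gives (1.1). If $\gamma$ is rational, then $S_1$ takes its values in a group $a\mathbb Z$; even then, no periodic factor appears. On the other hand, no rate of convergence holds for all $p$:

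**Proposition 1.6.** *Let $\delta:(0,1)\to(0,\infty)$ be non-decreasing with $\delta(0+)=0$. There exists $p\in(0,\frac12)$ for which the relative error in (1.1) is not $O(\delta(\varepsilon))$.*

To our knowledge, the sharpest earlier estimate for branching random walks is that of Bérard and Gouéré [1]. It concerns binary branching with bounded i.i.d. steps, and determines $\varrho(\varepsilon)$ up to a power of $\varepsilon$; they also note the upper bound $O(e^{-L})$. Mallein [13, Theorem 3.8] obtained the logarithmic estimate under a condition of $W\log^2W$ type. Condition (1.5) is due to him [14]: he showed that it is necessary and sufficient for the asymptotics of the consistent maximal displacement.

For branching Brownian motion, the analogues of Theorem 1.3 (b) and (c), with unspecified constants, were proved by Berestycki, Berestycki and Schweinsberg [2]. They had been predicted by Derrida and Simon [7], to whom the picture of a sine matched to a travelling wave is due.

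In the non-arithmetic case, Buraczewski, Iksanov and Mallein [5] characterized when $\mathbf E[D\mathbf 1_{\{D\le t\}}]-\log t$ converges. Its limit is then our $c_*$.

Like [1] and [7], we start from the convolution equation for $\varrho(\varepsilon,\cdot)$. We do not build sub- and super-solutions. Instead, we write the equation as a linear one with two sources, one at the barrier and one at the front. At a frequency where the symbol almost vanishes, the Fourier transforms of the sources must cancel. This forces their barycenters to be at distance $L+o(1)$.

Section 2 sets up the equation. Theorems 1.4 and 1.3 are proved in Sections 3 and 4, and Theorem 1.2 in Sections 5 and 6. Proposition 1.6 is proved in the appendix. The letters $c$ and $C$ denote positive constants that do not depend on $\varepsilon$, and $\varepsilon$ is always small.

## 2. A convolution equation

We use the many-to-one formula (see [16]): for measurable $F\ge0$,
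$$\mathbf E\sum_{|x|=n}e^{-V(x)}F(V(x_1),\dots,V(x_n))=\mathbf EF(S_1,\dots,S_n).$$
Write $\mathsf Pf(y):=\mathbf Ef(y-S_1)$, $S_+:=\max(S_1,0)$ and $S_-:=\max(-S_1,0)$. We need two classical facts.

**Fact 2.1** (Feller [9], Chapters XII and XVIII). *We have $\mathbf E(H)<\infty$. The function $h$ is right-continuous, $h(y)\sim y$ as $y\to\infty$, and $\mathsf Ph=h$ on $[0,\infty)$. For $y\ge0$ and every interval $I$ of length $1$,*
$$\sum_{n\ge0}\mathbf P\{\tau_y>n,\ S_n\in I\}\le C(1+y).\tag{2.1}$$
*The same bound holds for the walk $(-S_n)$.*

Indeed, $h/\mathbf E(H)$ is the renewal function of the ladder heights, by Wald's identity. For (2.1), cut the path at its strict ascending ladder epochs. The mean number of pieces before $\tau_y$ is at most $C(1+y)$. By duality, the mean occupation measure of a piece is the renewal measure of the weak descending ladder heights, which is bounded on unit intervals.

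**Fact 2.2** (Lyons [12], Biggins and Kyprianou [3]; see also [16]). *Under (1.2), almost surely, $\sum_{|x|=n}e^{-V(x)}\to0$, and $\sum_{|x|=n}V(x)e^{-V(x)}$ converges to a finite limit $D\ge0$.*

Let $\xi$ be a random variable with density $\kappa(s):=\frac2{\sigma^2}\mathbf E(S_1-s)_+$ for $s>0$, and $\kappa(s):=\frac2{\sigma^2}\mathbf E(s-S_1)_+$ for $s<0$. Then $\mathbf E\xi_\pm=\mathbf ES_\pm^3/(3\sigma^2)$. Put $\mathsf Tf:=\kappa*f$. Taylor's formula, applied to test functions, gives
$$\mathsf Pf-f=\tfrac{\sigma^2}2(\mathsf Tf)''\tag{2.2}$$
in the sense of distributions. This holds for $f\in L^1$ and, under (1.3), for $f$ of at most linear growth.

Let $\overline W:=\sum_{|x|=1}(1+|V(x)|)e^{-V(x)}$, and define $\Lambda\ge1$ jointly with $S_1$ by
$$\mathbf Ef(S_1,\Lambda)=\mathbf E\sum_{|x|=1}e^{-V(x)}f\big(V(x),\,1+\log_+\overline W\big).$$
Since $\mathbf E\overline W<\infty$, the variable $\log(\overline W/W)\ge 0$ has an exponential moment under the probability $W\cdot\mathbf P$. Hence $\mathbf E[W(\log_+W)^j]<\infty$ implies $\mathbf E\Lambda^j<\infty$, and (1.5) implies $t^2\mathbf P\{\Lambda>t\}\to0$. Also, (1.4) implies $\mathbf ES_-^3<\infty$, because $-V(x)\le\log W$ when $|x|=1$.

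We will twice use the elementary inequality
$$W\mathbf 1_{\{W\ge2a\}}\le2W'\mathbf 1_{\{W'\ge a\}}+2(W-W'),\qquad 0\le W'\le W,\ a>0.\tag{2.3}$$

Write $u(y):=\varrho(\varepsilon,y)$. This function is non-decreasing and vanishes on $(-\infty,0)$.

It is positive at $0$. Indeed, the event $\mathcal E:=\{S_i\le\varepsilon i,\ \forall i\}$ has positive probability, and the central limit theorem remains valid conditionally on $\mathcal E$. Thus $\mathbf E[e^{S_n}\mathbf 1_{\mathcal E}]>1$ for some $n$. The vertices of generation $n$ whose path stays below the barrier then generate a supercritical Galton–Watson process.

By the branching property,
$$u(y)=1-\mathbf E\prod_{|x|=1}\big(1-u(y+\varepsilon-V(x))\big),\qquad y\ge0.\tag{2.4}$$
We define the position $\ell$ of the front by
$$e^{-\ell}:=\frac{e^\varepsilon-1}{\sigma^2}\int_0^\infty e^{-y}u(y)\,dy,$$
so that $\ell\to\infty$ as $\varepsilon\to0$. Set
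$$v(y):=e^{\ell-y}u(y+\varepsilon),\qquad g(y):=v(y)-e^{-\varepsilon}v(y-\varepsilon)=e^{\ell-y}[u(y+\varepsilon)-u(y)]\ge0,$$
$$\Sigma(y):=\sum_{|x|=1}u(y+\varepsilon-V(x))=e^{y-\ell}\sum_{|x|=1}e^{-V(x)}v(y-V(x)).$$
The two sources are the non-negative functions
$$k(y):=\mathsf Pv(y)\mathbf 1_{\{y<0\}},\qquad r(y):=e^{\ell-y}\,\mathbf E\Big[\Sigma(y)-1+\prod_{|x|=1}\big(1-u(y+\varepsilon-V(x))\big)\Big]\mathbf 1_{\{y\ge0\}}.$$
With this notation, (2.4) becomes
$$\mathsf Pv-v=k+r-g\quad\text{on }\mathbb R.\tag{2.5}$$
Our choice of $\ell$ gives
$$\int v=\frac{\sigma^2}{1-e^{-\varepsilon}},\qquad\int g=\int(k+r)=\sigma^2.\tag{2.6}$$
The product in the definition of $r$ lies between $0$ and $e^{-\Sigma(y)}$. Therefore, for $y\ge0$,
$$e^{\ell-y}\,\mathbf E(\Sigma(y)-1)_+\le r(y)\le e^{\ell-y}\,\mathbf E[\Sigma(y)\min(1,\Sigma(y))].\tag{2.7}$$

**Lemma 2.3.** *For all real $y$ and $z$,*
$$v(y)\le C(2+y)_+,\qquad v(\ell+z)\le C(1+z_-)e^{-z_+}.$$
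*In particular, $\varrho(\varepsilon)\le Ce^{-\ell}$.*

*Proof.* The function $v$ is bounded, and $v\le\mathsf Pv+g$. So for any a.s. finite stopping time $\tau$,
$$v(y)\le\mathbf Ev(y-S_\tau)+\mathbf E\sum_{n<\tau}g(y-S_n).$$
Let $b\ge0$ and $y\in[b,b+1]$. Take $\tau=\tau_{y+1}\le\tau_{b+2}$, so that $v(y-S_\tau)=0$. Integrating in $y$ and using (2.1) and (2.6), we get
$$\int_b^{b+1}v\le\int g(z)\sum_{n\ge0}\mathbf P\{\tau_{b+2}>n,\ z+S_n\in[b,b+1]\}\,dz\le C(1+b).$$
Since $e^yv(y)$ is non-decreasing, $v(b)\le e\int_b^{b+1}v$. As $v$ vanishes on $(-\infty,-1)$, the first bound follows.

The second bound is trivial for $z\ge0$. For $b\le\ell$, we repeat the argument with $\tau:=\inf\{n:y-S_n>\ell+1\}$. Now $v(y-S_\tau)\le1$, and (2.1) for $(-S_n)$ gives $v(b)\le C(1+\ell-b)$. □

**Lemma 2.4.** (a) *The functions $k$ and $z\mapsto r(\ell+z)\mathbf 1_{\{z\ge0\}}$ are dominated by an integrable function not depending on $\varepsilon$. Under (1.3), it can be chosen with a finite first moment.*

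(b) *For $t\ge0$,*
$$r(\ell-t)\le C\,\mathbf E\big[v(\ell-t-S_1)\min(1,e^{\Lambda-t/2})\big]\le C\,\mathbf E\big[(1+t+S_+\wedge\ell)\min(1,e^{\Lambda-t/2})\big].\tag{2.8}$$

(c) *For each fixed $A$, $\ \sup_{y\le A}r(y)\to0$.*

(d) *If $\mathbf E[W(\log_+W)^2]<\infty$, then $r(\ell+\cdot)$ is dominated on $\mathbb R$ by an integrable function not depending on $\varepsilon$. Under (1.3) and (1.4), it can be chosen with a finite first moment.*

*Proof.* Since $r\le\mathsf Pv$, Lemma 2.3 gives, for $y<0\le z$,
$$k(y)\le C\,\mathbf E(2+y-S_1)_+,\qquad r(\ell+z)\le C\,\mathbf E\big[(1+(S_1-z)_+)e^{-(z-S_1)_+}\big].$$
For $j=0,1$, the $j$-th absolute moments of these bounds are at most $C(1+\mathbf E|S_1|^{j+2})$. This proves (a).

Lemma 2.3 also gives $\Sigma(\ell-t)\le C(1+t)e^{-t}\overline W\le Ce^{-t/2}\overline W$. So the first inequality in (2.8) follows from (2.7). The second follows from Lemma 2.3, which implies in particular that $v\le C(1+\ell)$.

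For (c), use $v(y-S_1)\le C(2+A+|S_1|)$ in the first inequality of (2.8), and apply dominated convergence.

Finally, for $s\ge0$ and $j=0,1$,
$$\int_0^\infty t^j(1+t+s)\min(1,e^{\Lambda-t/2})\,dt\le C(\Lambda^{j+2}+s\Lambda^{j+1}).\tag{2.9}$$
Taking $s=S_+$, we obtain (d) from Hölder's inequality. □

## 3. Proof of Theorem 1.4

Let $\omega:=\pi/L$, so that $\varepsilon=\sigma^2\omega^2/2$. Write $\hat f(t):=\int e^{ity}f(y)\,dy$ and $\chi(t):=\mathbf Ee^{itS_1}$. The set $\Gamma:=\{\lambda:\chi(\lambda)=1\}$ is $\frac{2\pi}a\mathbb Z$ if $S_1$ is arithmetic with span $a$, and is $\{0\}$ otherwise. By (2.5),
$$\big(\chi(t)-e^{-\varepsilon(1-it)}\big)\hat v(t)=\hat k(t)+\hat r(t).\tag{3.1}$$

For $\lambda\in\Gamma$, we have $\chi(\lambda+\omega s)=1-\varepsilon s^2+o(\varepsilon)$. Moreover, $\varepsilon|\hat v|\le\sigma^2+o(1)$ by (2.6). Hence, locally uniformly in $s\in\mathbb R$,
$$(1-i\lambda-s^2)\,\varepsilon\hat v(\lambda+\omega s)=\hat k(\lambda+\omega s)+\hat r(\lambda+\omega s)+o(1),\tag{3.2}$$
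$$\hat g(\lambda+\omega s)=(1-i\lambda)\,\varepsilon\hat v(\lambda+\omega s)+o(1).\tag{3.3}$$

**Lemma 3.1.** *Suppose that, along a sequence $\varepsilon\to0$ and for every $\delta>0$, the integral of $k+r$ over $\{y:\min(|y|,|y-\ell|)>\delta L\}$ tends to $0$. Then, along this sequence,*
$$\ell\sim L,\qquad\int_{-\infty}^{\ell/2}(k+r)\to\frac{\sigma^2}2 .$$
*Moreover, the images of $\varepsilon v(y)\,dy$ and of $g(y)\,dy$ under $y\mapsto\omega y$ converge weakly to $m(dx):=\frac{\sigma^2}2\sin x\,\mathbf 1_{[0,\pi]}(x)\,dx$.*

*Proof.* Let $p:=\int_{-\infty}^{\ell/2}(k+r)\in[0,\sigma^2]$. By (3.2) and the hypothesis,
$$(1-s^2)\,\varepsilon\hat v(\omega s)=p+(\sigma^2-p)e^{i\omega\ell s}+o(1).$$
Taking $s=1$, we see that $p\to\sigma^2/2$ and $e^{i\omega\ell}\to-1$.

Suppose that $\omega\ell\ge5\pi/2$ along a subsequence. Choose $s\in[\frac25,\frac45]$ with $\omega\ell s\in2\pi\mathbb Z$. The right-hand side tends to $\sigma^2$, whereas the left-hand side has modulus at most $\frac{21}{25}\sigma^2+o(1)$. This is impossible. Since $\ell>0$, we conclude that $\omega\ell\to\pi$.

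Consequently, for $s\ne\pm1$,
$$\varepsilon\hat v(\omega s)\to\frac{\sigma^2}2\,\frac{1+e^{i\pi s}}{1-s^2}=\hat m(s).$$
Lévy's continuity theorem and (3.3) complete the proof. □

*Proof of Theorem 1.4: sufficiency.* Assume (1.5). By (2.8) and (2.6),
$$\int_{-\infty}^{\ell-\delta L}r\le CL^2\big(\mathbf P\{\Lambda>\delta L/4\}+e^{-\delta L/4}\big)\to0 .$$
Together with Lemma 2.4(a), this shows that Lemma 3.1 applies. So $\ell\sim L$ and $\int k\to\sigma^2/2$.

Now $\int k=\int v(z)\mathbf P\{S_1<-z\}\,dz$. By Lemma 2.3, there is a fixed $A$ such that $\int_{-1}^Av\ge\sigma^2/4$ for all small $\varepsilon$. Hence $u(A+1)\ge ce^{-\ell}$.

Since $\mathbf P\{S_1<0\}>0$, with positive probability some vertex $x$ has $V(x)\le-A-1$ and $V(x_i)\le0$ for all $i\le|x|$. Thus $u(0)\ge c\,u(A+1)$. We obtain $ce^{-\ell}\le\varrho(\varepsilon)\le Ce^{-\ell}$, which gives $\log\varrho(\varepsilon)\sim-L$. □

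*Proof of Theorem 1.4: necessity.* Assume $\log\varrho(\varepsilon)\sim-L$. By Lemma 2.3, $\ell\le L+o(L)$.

Taking $\lambda=0$ and $s=1$ in (3.2) gives $\int\sin(\omega y)(k+r)(y)\,dy\to0$. By Lemma 2.4(a), the contributions of $y<0$ and of $y>L$ tend to $0$. Therefore $\int_Ir\to0$, where $I:=[\eta L,(1-\eta)L]$ and $\eta>0$ is arbitrary.

By Lemma 2.3, the integral of $v$ outside $J:=[2\eta L,(1-2\eta)L]$ is at most $C\eta^2L^2+o(L^2)$. In view of (2.6), we can fix $\eta$ so small that $\int_Jv\ge cL^2$.

Let $W':=\sum_{|x|=1}e^{-V(x)}\mathbf 1_{\{|V(x)|\le\eta L\}}$. The lower bound in (2.7) yields
$$\int_Ir\ge\mathbf E\Big(\sum_{|x|=1}e^{-V(x)}\int_Iv(y-V(x))\,dy-Le^\ell\Big)_+\ge\mathbf E\big(cL^2W'-Le^\ell\big)_+ .$$
Hence $L^2\,\mathbf E[W'\mathbf 1_{\{W'\ge e^{2L}\}}]\to0$. Moreover, $\mathbf E(W-W')=\mathbf P\{|S_1|>\eta L\}=o(L^{-2})$. By (2.3), $L^2\,\mathbf E[W\mathbf 1_{\{W\ge2e^{2L}\}}]\to0$, which is (1.5). □

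## 4. Proof of Theorem 1.3

Consider the tightness condition
$$\lim_{A\to\infty}\limsup_{\varepsilon\to0}\int_{|y-\ell|>A}r(y)\,dy=0.\tag{4.1}$$
By Lemma 2.4(d), it holds under the assumptions of Theorem 1.3. Apart from its last sentence, which is proved in Section 5, that theorem is thus contained in the following proposition.

**Proposition 4.1.** *Assume (1.2), and that (4.1) holds along a sequence $\varepsilon\to0$. Along this sequence, $\ell\sim L$, both $\int k$ and $\int r$ tend to $\sigma^2/2$, and (a), (b), (c) of Theorem 1.3 hold. Moreover, $w(z):=e^{-z}\Phi(z)$ satisfies $w(z)\sim|z|$ as $z\to-\infty$, and pointwise,*
$$k\to k_\infty:=\mathsf Ph-h,\qquad r(\ell+\cdot)\to r_\infty:=\mathsf Pw-w.$$

*Proof.* Lemma 3.1 applies, and gives the first assertions. Put
$$d(y):=\min(y,\ell-y),\qquad\Theta(y):=\frac\ell\pi\sin\frac{\pi y}\ell .$$
Then $\Theta\ge\frac2\pi d$ on $[0,\ell]$.

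*Step 1: the lattice frequencies do not contribute.* Let $\lambda\in\Gamma\setminus\{0\}$. Along a subsequence, $\hat k(\lambda)\to a_1$ and $\hat r(\lambda)\to a_2$. By Lemma 3.1, we may also assume that the image of $\varepsilon e^{i\lambda y}v(y)\,dy$ under $y\mapsto\omega y$ converges weakly to a complex measure $m_\lambda$ carried by $[0,\pi]$. By (3.2), (4.1) and Lemma 2.4(a),
$$(1-i\lambda-s^2)\,\hat m_\lambda(s)=a_1+a_2e^{i\pi s},\qquad s\in\mathbb R.$$
Both sides are entire functions of $s$. We may therefore take $s=\pm s_0$, where $s_0^2=1-i\lambda$. Since $s_0$ is not real, $e^{i\pi s_0}\ne e^{-i\pi s_0}$. Hence $a_1=a_2=0$ and $m_\lambda=0$.

Thus, along the whole sequence, $\hat k(\lambda)\to0$ and, by (3.3), the image of $e^{i\lambda y}g(y)\,dy$ tends weakly to $0$. Its distribution function tends to $0$ uniformly, because the image of $g(y)\,dy$ has an atomless limit.

For $\lambda\in\Gamma$, let $Q_\lambda(y):=\int_{-\infty}^ye^{i\lambda z}(k+r-g)(z)\,dz$, so that $|Q_\lambda|\le2\sigma^2$. Using the above for $\lambda\neq0$, and Lemma 3.1 for $\lambda=0$, we get
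$$Q_\lambda(y)=\mathbf 1_{\{\lambda=0\}}\frac{\sigma^2}2\cos\frac{\pi y}\ell+o(1)\qquad\text{whenever }d(y)\to\infty.\tag{4.2}$$

*Step 2: local averages of $v$.* Fix a Schwartz function $\alpha$ with $\hat\alpha(0)=1$, such that $\hat\alpha$ is supported in a compact interval on which $\hat\kappa$ does not vanish. By (2.2), $\chi(t)-1=-\frac{\sigma^2t^2}2\hat\kappa(t)$. So $\hat\alpha$ vanishes on $\Gamma\setminus\{0\}$.

Wiener's lemma ([11], Chapter VIII) states that if $\alpha,\kappa\in L^1$ and $\hat\alpha$ has compact support on which $\hat\kappa\ne0$, then $\alpha=\zeta*\kappa$ for some $\zeta\in L^1$. Here $\int\zeta=1$.

For $\lambda\in\Gamma$, let $v_\lambda(y):=e^{i\lambda y}v(y)$ and $G_\lambda:=\alpha*v_\lambda=\zeta*\mathsf Tv_\lambda$. Multiplication by $e^{i\lambda y}$ commutes with $\mathsf P$. So (2.2) and (2.5) give $(\mathsf Tv_\lambda)'=\frac2{\sigma^2}Q_\lambda$, and hence
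$$G_\lambda'=\frac2{\sigma^2}\,\zeta*Q_\lambda .$$
Thus $|G_\lambda'|\le C$. By dominated convergence, $G_\lambda'(y)=\mathbf 1_{\{\lambda=0\}}\Theta'(y)+o(1)$ whenever $d(y)\to\infty$.

Lemma 2.3 gives $|G_\lambda(0)|+|G_\lambda(\ell)|\le C$. Integrating from the nearer of the points $0$ and $\ell$, we obtain
$$G_\lambda(y)=\mathbf 1_{\{\lambda=0\}}\Theta(y)+o(d(y))\qquad\text{whenever }d(y)\to\infty.\tag{4.3}$$

*Step 3: proof of (b).* Let $d(y)\to\infty$, and set $f_\varepsilon(z):=v(y+z)/\Theta(y)$. By Lemma 2.3, $f_\varepsilon(z)\le C(1+|z|/d(y))$. Also, $e^zf_\varepsilon(z)$ is non-decreasing. By Helly's theorem, along a subsequence, $f_\varepsilon$ converges off a countable set to a bounded function $f$.

By (2.5) and (2.6), $\|\mathsf Pf_\varepsilon-f_\varepsilon\|_1\le2\sigma^2/\Theta(y)\to0$. So $\mathsf Pf=f$ a.e. By the Choquet–Deny theorem [6], a bounded solution of this equation is a.e. constant if $S_1$ is non-arithmetic, and is a.e. equal to an $a$-periodic function if $S_1$ has span $a$.

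Dividing (4.3) by $\Theta(y)$ and passing to the limit gives
$$\int\alpha(-z)e^{i\lambda z}f(z)\,dz=\mathbf 1_{\{\lambda=0\}},\qquad\lambda\in\Gamma.$$
Since $\hat\alpha$ vanishes on $\Gamma\setminus\{0\}$, these integrals are the Fourier coefficients of $f$. Therefore $f=1$ a.e. By monotonicity, $f_\varepsilon\to1$ locally uniformly.

In particular, $v(y)\sim\Theta(y)$ and $e^{\ell-y}u(y)=e^{-\varepsilon}v(y-\varepsilon)\sim\Theta(y)$. This proves (b). Equivalently, for each $\delta>0$ there exists $A$ such that, for all small $\varepsilon$ in the sequence,
$$\Big|\frac{v(y)}{\Theta(y)}-1\Big|+\Big|\frac{e^{\ell-y}u(y)}{\Theta(y)}-1\Big|\le\delta,\qquad A\le y\le\ell-A.\tag{4.4}$$

*Step 4: proof of (a).* Let
$$\underline h(y):=\liminf_{\varepsilon\to0}e^{\ell-y}u(y),\qquad\overline h(y):=\lim_{y'\downarrow y}\limsup_{\varepsilon\to0}e^{\ell-y'}u(y').$$
Both functions vanish on $(-\infty,0)$ and are locally bounded. By (4.4), both are equivalent to $y$ at $+\infty$. Moreover, $\underline h\le\liminf v\le\limsup v\le\overline h$.

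For $y\ge0$, we have $e^{\ell-y}u(y)=\mathsf Pv(y)-r(y)$, and $r(y)\to0$ by Lemma 2.4(c). Fatou's lemma, with the domination of Lemma 2.3, gives $\underline h\ge\mathsf P\underline h$ on $[0,\infty)$. In the same way, using the right-continuity of $\overline h$, we get $\overline h\le\mathsf P\overline h$ there. Iterating,
$$\underline h(y)\ge\mathbf E[\underline h(y-S_n);\tau_y>n],\qquad\overline h(y)\le\mathbf E[\overline h(y-S_n);\tau_y>n],$$
and equality holds for $h$.

For each $\delta>0$, we have $(1-\delta)h-C_\delta\le\underline h\le\overline h\le(1+\delta)h+C_\delta$. Since $\mathbf P\{\tau_y>n\}\to0$, it follows that $\underline h=\overline h=h$. This proves (a), and shows that $v\to h$ pointwise. Hence $k\to k_\infty$.

*Step 5: proof of (c).* Along a subsequence, $u(\ell+\cdot)$ converges to a non-decreasing right-continuous function $\phi$ at the continuity points of $\phi$. By (4.4), $\phi(z)\sim|z|e^z$ as $z\to-\infty$.

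Lemma 2.3 provides the domination needed to pass to the limit in (2.4). This gives
$$1-\phi(z)=\mathbf E\prod_{|x|=1}\big(1-\phi(z-V(x))\big)$$
for all but countably many $z$, and then for all $z$ by right-continuity. By iteration, the same identity holds with $|x|=n$.

We identify $\phi$ by the usual multiplicative martingale argument (see [4]). By Fact 2.2, $\inf_{|x|=n}V(x)\to\infty$ a.s., and so
$$-\log\prod_{|x|=n}\big(1-\phi(z-V(x))\big)=(1+o(1))\sum_{|x|=n}(V(x)-z)e^{z-V(x)}\to e^zD .$$
Thus $\phi=\Phi$. Since $\Phi$ is continuous, (c) follows, and the convergence is locally uniform. Finally, $r(\ell+z)=\mathsf Pv(\ell+z)-e^{-z}u(\ell+z)\to\mathsf Pw(z)-w(z)$. □

## 5. Proof of Theorem 1.2: the equivalent

Assume (1.3) and (1.4), and let $\mu:=\mathbf E\xi=\mathbf ES_1^3/(3\sigma^2)$. By Proposition 4.1 and Lemma 2.4, the functions $k$ and $r(\ell+\cdot)$ converge to $k_\infty$ and $r_\infty$ in $L^1((1+|z|)\,dz)$. Both limits have mass $\sigma^2/2$. Denote their barycenters by
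$$b_1:=\frac2{\sigma^2}\int zk_\infty(z)\,dz,\qquad b_2:=\frac2{\sigma^2}\int zr_\infty(z)\,dz.$$

**Lemma 5.1.** *We have $\ell=L-(b_2-b_1)+o(1)$.*

*Proof.* By (1.3), $\chi(\omega)=1-\varepsilon-i\mu\varepsilon\omega+o(\varepsilon\omega)$. Hence
$$\chi(\omega)-e^{-\varepsilon(1-i\omega)}=-i(1+\mu)\varepsilon\omega+o(\varepsilon\omega).\tag{5.1}$$
By Lemma 3.1, $\varepsilon\hat v(\omega)\to\hat m(1)=i\pi\sigma^2/4$, which is purely imaginary. So the left-hand side of (3.1) at $t=\omega$ is real up to $o(\omega)$. Taking imaginary parts, we get
$$\int\sin(\omega y)k(y)\,dy+\sin(\omega\ell)\int\cos(\omega z)r(\ell+z)\,dz+\cos(\omega\ell)\int\sin(\omega z)r(\ell+z)\,dz=o(\omega).$$
Since $\omega\ell\to\pi$, this reads $\omega b_1+(1+o(1))(\pi-\omega\ell)-\omega b_2=o(\omega)$. The lemma follows. □

It remains to compute $b_2-b_1$. The equations defining $k_\infty$ and $r_\infty$ are Poisson equations; the second was studied by renewal methods in [8] and [5]. We only need averaged information, which (2.2) gives directly.

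**Lemma 5.2.** *We have $b_2-b_1=a_*$.*

*Proof.* Let $f$ satisfy $|f(y)|\le C(1+|y|)$, and $f(y)=o(y)$ as $y\to+\infty$. For each $s$, the quantity
$$\frac1A\int_0^A[f(y-s)-f(y)]\,dy=\frac1A\Big(\int_{-s}^0f-\int_{A-s}^Af\Big)$$
tends to $0$ as $A\to\infty$. For $A\ge1$ it is bounded by $C(1+|s|)$: use the right-hand side if $|s|\le A$, and the left-hand side otherwise. Since $\mathbf E|\xi|<\infty$,
$$\frac1A\int_0^A(\mathsf Tf-f)\to0.\tag{5.2}$$
The same statement holds at $-\infty$.

By (2.2), $(\mathsf Th)''=\frac2{\sigma^2}k_\infty$. Also, $\mathsf Th$ tends to $0$ at $-\infty$. Therefore
$$\mathsf Th(y)=\frac2{\sigma^2}\int(y-z)_+k_\infty(z)\,dz=y-b_1,\qquad y\ge0.$$
Since $\mathbf E(y-\xi)_+=y-\mu+o(1)$ as $y\to\infty$, applying (5.2) to $f(y):=h(y)-y_+$ gives
$$\frac1A\int_0^A(h(y)-y)\,dy\to\mu-b_1.$$
Now $h(y)-y$ is the mean overshoot of the ladder height process above $y$. By the renewal-reward theorem, its Cesàro limit is $\mathbf E(H^2)/(2\mathbf EH)$, whether or not $H$ is arithmetic. Thus $\mathbf E(H^2)<\infty$ and
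$$\mu-b_1=\frac{\mathbf E(H^2)}{2\,\mathbf E(H)}.\tag{5.3}$$

Likewise, $(\mathsf Tw)''=\frac2{\sigma^2}r_\infty$, and $\mathsf Tw$ tends to $0$ at $+\infty$. So, as $z\to-\infty$,
$$\mathsf Tw(z)=\frac2{\sigma^2}\int(t-z)_+r_\infty(t)\,dt=b_2-z+o(1).$$
Applying (5.2) at $-\infty$ to $w(z)-z_-$, we see that this function has Cesàro limit $b_2-\mu$ there. Cesàro convergence implies Abel convergence, and $w(z)\le e^{-z}$. Hence, as $\theta\downarrow0$,
$$\int_{\mathbb R}e^{\theta z}w(z)\,dz=\frac1{\theta^2}+\frac{b_2-\mu+o(1)}\theta .$$
On the other hand, this integral equals
$$\int_0^\infty t^{\theta-2}\,\mathbf E(1-e^{-tD})\,dt=\frac{\mathbf E(D^{1-\theta})}{1-\theta}\int_0^\infty t^{\theta-1}e^{-t}\,dt=\frac{\mathbf E(D^{1-\theta})}{1-\theta}\Big(\frac1\theta-\gamma_E+o(1)\Big).$$
Therefore $\mathbf E(D^{1-\theta})=\frac1\theta+b_2-\mu-1+\gamma_E+o(1)$. So $c_*$ exists, and $b_2-\mu=c_*+1-\gamma_E$. Adding (5.3) completes the proof. □

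*Proof of Theorem 1.2(i).* The two lemmas give $\ell=L-a_*+o(1)$, which is the last assertion of Theorem 1.3. By Theorem 1.3(a), $\varrho(\varepsilon)\sim h(0)e^{-\ell}=\mathbf E(H)e^{-\ell}$. □

## 6. Proof of Theorem 1.2: necessity of the conditions

*Proof of Theorem 1.2(ii).* Assume (1.3). Since $\varrho(\varepsilon)\le Ce^{-\ell}$, it suffices to show that (1.4) holds as soon as $\ell\le L+A$ along some sequence $\varepsilon\to0$, for some fixed $A>0$.

Expansion (5.1) uses only (1.3). With (3.1), it gives $\hat k(\omega)+\hat r(\omega)=O(\omega)$. By Lemma 2.4(a), the integrals $\int|y|k$ and $\int(y-\ell)_+r$ are bounded, and hence so is $\int(y-L)_+r$. Taking imaginary parts, we get $\int_0^L\sin(\omega y)r(y)\,dy=O(\omega)$. Therefore
$$\int_0^L\min(y,L-y)\,r(y)\,dy\le C.\tag{6.1}$$
With Lemma 2.4(c), this shows that the measures $r(L+z)\,dz$ are tight.

Taking real parts now gives $\int k-\int r\to0$, so $\int r\to\sigma^2/2$. As $\int(y-\ell)_+r$ is bounded, $L-\ell$ must be bounded from above. Thus $\ell-L$ is bounded, and (4.1) holds along the sequence.

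By Proposition 4.1, (6.1) and Fatou's lemma,
$$\int_0^\infty t\,r_\infty(-t)\,dt<\infty.\tag{6.2}$$
Passing to the limit in (2.7), we have $r_\infty(-t)\ge e^t\,\mathbf E(\Sigma_t-1)_+$, where $\Sigma_t:=\sum_{|x|=1}\Phi(-t-V(x))$.

Let $W_t':=\sum_{|x|=1}e^{-V(x)}\mathbf 1_{\{V(x)\ge-t/2\}}$. Since $\Phi(z)\sim|z|e^z$ at $-\infty$, we have $\Sigma_t\ge\frac t4e^{-t}W_t'$ for large $t$. For such $t\ge 8$, it follows that
$$r_\infty(-t)\ge\frac t8\,\mathbf E\big[W_t'\mathbf 1_{\{W_t'\ge e^t\}}\big].$$
Moreover, $\mathbf E(W-W_t')=\mathbf P\{S_1<-t/2\}$, which is integrable against $t^2\,dt$ by (1.3). Hence (6.2) and (2.3) give
$$\int_0^\infty t^2\,\mathbf E\big[W\mathbf 1_{\{W\ge2e^t\}}\big]\,dt<\infty,$$
which is (1.4). □

*Proof of Theorem 1.2(iii).* Assume (1.4) and $\mathbf E|S_1|^3=\infty$. Then $\mathbf E\xi_-<\infty$, whereas
$$M:=\mathbf E\min(\xi_+,L)\to\infty .$$
By Proposition 4.1, $\ell\sim L$ and $\varrho(\varepsilon)\sim\mathbf E(H)e^{-\ell}$. So we must prove that $L-\ell\to\infty$. Suppose, on the contrary, that $\ell\ge L-A$ along a sequence, for some fixed $A>0$.

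Let $\varphi(y):=\sin(\omega y)\mathbf 1_{[0,L]}(y)$ and $F:=\mathsf Tv\ge0$. Multiply the identity $\frac{\sigma^2}2F''=k+r-g$ by $\varphi$, and integrate by parts twice:
$$\frac{\sigma^2\omega}2\big(F(0)+F(L)\big)-\varepsilon\int F\varphi=\int r\varphi-\int g\varphi .$$
Since $\varphi$ is $\omega$-Lipschitz, (2.6) gives
$$\int g\varphi=\int v(y)[\varphi(y)-e^{-\varepsilon}\varphi(y+\varepsilon)]\,dy=\varepsilon\int v\varphi+O(\omega).$$
Hence
$$\frac{\sigma^2\omega}2F(L)+\varepsilon\,\mathbf E\int v(y)[\varphi(y)-\varphi(y+\xi)]\,dy\le\int r\varphi+C\omega.\tag{6.3}$$
We estimate the three terms in turn.

If $A'$ is a large enough constant, (4.4) gives $v(L-s)\ge cs$ for $A'\le s<L/2$. So
$$F(L)\ge c\,\mathbf E[\xi;\,A'\le\xi<L/2].$$

Next, (4.4) and Lemma 2.3 give $\|v-\varphi/\omega\|_1=o(L^2)$. Also, $|\varphi(y)-\varphi(y+\xi)|\le\min(1,\omega|\xi|)$, whose expectation is $O(\omega M)$. Replacing $v$ by $\varphi/\omega$ in the second term of (6.3) thus causes an error $o(\omega M)$. For every $s$,
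$$\int\varphi(y)[\varphi(y)-\varphi(y+s)]\,dy=\frac12\int[\varphi(y+s)-\varphi(y)]^2\,dy\ge\frac L8\mathbf 1_{\{s\ge L/2\}}.$$
So the second term is at least $c\,\mathbf P\{\xi\ge L/2\}-o(\omega M)$. Altogether, the left-hand side of (6.3) is at least $c\,\omega M$ for small $\varepsilon$.

Finally, $\varphi(y)\le\omega(A+(\ell-y)_+)$. By (2.8), (2.9) and Hölder's inequality,
$$\int r\varphi\le C\omega\Big(1+\mathbf E\Lambda^3+\big[\mathbf E(S_+\wedge L)^3\big]^{1/3}\big[\mathbf E\Lambda^3\big]^{2/3}\Big).$$
Here $\mathbf E\Lambda^3<\infty$ by (1.4), and
$$M=\frac2{\sigma^2}\mathbf E\int_0^{S_+}(S_+-s)\min(s,L)\,ds\ge\frac{\mathbf E(S_+\wedge L)^3}{3\sigma^2}.$$
Thus (6.3) implies $M\le C(1+M^{1/3})$, which contradicts $M\to\infty$. □

## 7. Appendix. Proof of Proposition 1.6

We show that $\varrho_{\tt bs}(\cdot,p)$ jumps whenever the slope of the barrier is rational. Suppose that $\gamma-\varepsilon=a/q$, with integers $0<a<q$. Consider the event on which both of the following hold:

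- in generations $1,\dots,q$, the first $a$ vertices of the leftmost path have label $1$, and all other vertices have label $0$;
- the subtree rooted at the $q$-th vertex of this path contains a ray that stays on or above the line of slope $a/q$ through its own root.

This event has probability at least $p^{2^{q+1}}\varrho_{\tt bs}(\varepsilon,p)$. On it, the system survives for the parameter $\varepsilon$. It dies for every $\varepsilon'<\varepsilon$, because $U(x)\le a$ for all $|x|=q$. Therefore
$$\varrho_{\tt bs}(\varepsilon-,p)\le\big(1-p^{2^{q+1}}\big)\,\varrho_{\tt bs}(\varepsilon,p).$$
If the relative error in (1.1) is $O(\delta(\varepsilon))$, it follows that
$$p^{2^{q+1}}\le C\,\delta(\gamma-a/q)\tag{7.1}$$
whenever $\gamma-a/q$ is positive and small.

Choose $\eta_q\in(0,1/q)$ with $\delta(\eta_q)\le\exp(-3^q)$. By Baire's theorem, there exists $\gamma\in(0,1)$ such that, for infinitely many $q$, some integer $a\in(0,q)$ satisfies $0<\gamma-a/q<\eta_q$. By the equation in Example 1.1, every $\gamma\in(0,1)$ corresponds to some $p\in(0,\frac12)$. For this $p$, (7.1) fails. □
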